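\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Irred}{\operatorname{Irred}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inn}[1]{\langle #1\rangle}

\begin{document}

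\title{Quantum metrics on quantum groups via central symmetrisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Austad and Kyed proved that a proper length function on a coamenable compact quantum group of Kac type defines a compact quantum metric space exactly when it does so on the central functions. We give a short proof, in which their approximation of the counit is replaced by an elementary compactness argument.
\end{abstract}

\maketitle

\section{Introduction}

A metric on a compact space can be recovered from the Lipschitz constants it assigns to functions, and this is the starting point for Rieffel's non-commutative metric geometry \cite{Rie}. There one considers a seminorm $L$ on a dense $*$-subalgebra of a unital $C^*$-algebra, and speaks of a compact quantum metric space when the distance
\begin{equation}\label{eq:MK}
d_L(\mu,\nu):=\sup\big\{|\mu(a)-\nu(a)| \mid L(a)\leq 1\big\}
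\end{equation}
between states induces the weak$^*$ topology. Following Connes \cite{Con}, a length function $\ell$ on a discrete group provides a Dirac operator $D_\ell$, and with it a candidate $L_\ell(a):=\|[D_\ell,a]\|$. For word lengths, this gives a compact quantum metric space if the group is hyperbolic \cite{OR} or has polynomial growth \cite{CR}, but not in general \cite{Kli}.

Connes' construction was carried over to compact quantum groups $\GG$ in \cite{BVZ}, the length function now being defined on the set $\Irred(\GG)$ of classes of irreducible corepresentations and $L_\ell$ on the algebra $\Pol(\GG)$ of matrix coefficients. Austad and Kyed obtained the first genuinely quantum examples, $O_2^+$ and $S_4^+$, by reducing the problem to the algebra $C_z(\GG)$ of central functions. The aim of the present paper is to give a simpler proof of this reduction.

\begin{theoremletter}[{\cite[Theorem A]{AK}}]\label{thm:A}
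Let $\GG$ be a coamenable compact quantum group of Kac type with a proper length function $\ell\colon\Irred(\GG)\to[0,\infty)$. The following are equivalent:
\begin{itemize}
\item[(i)] $(C(\GG),L_\ell)$ is a compact quantum metric space.
\item[(ii)] $(C_z(\GG),L_\ell)$ is a compact quantum metric space.
\end{itemize}
\end{theoremletter}

The proof in \cite{AK} has two parts. First, a conjugation coaction on $\BB(L^2(\GG))$ is used to show that the conditional expectation $E$ onto $C_z(\GG)$ does not increase $L_\ell$. Secondly, F{\o}lner sets \cite{Kye} and the completely positive multipliers of \cite{HWW} supply finitely supported central states tending to the counit. As in \cite{AKK}, these yield finite rank approximations of the identity, to which Kaad's criterion \cite{Kaa} is applied. Peng and Wang \cite{PW} have since adopted this framework and extended the theorem to iterated commutators.

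We will not construct any approximations. Instead, we show that each single element can be traded for a central one. Here $h$ is the Haar state and $\|a\|_2:=h(a^*a)^{1/2}$.

\begin{theoremletter}\label{thm:B}
Let $\GG$ and $\ell$ be as in Theorem \ref{thm:A}. For every $a\in\Pol(\GG)$ there is a central function $z\in\Pol(\GG)$ such that
\[
\|z\|\geq\|a\|,\qquad L_\ell(z)\leq L_\ell(a),\qquad \|z\|_2\leq\|a\|_2\qquad\text{and}\qquad |h(z)|\leq|h(a)|.
\]
\end{theoremletter}

Theorem \ref{thm:A} follows in a few lines, because the Lipschitz unit ball in $\ker(h)$ is always totally bounded for $\|\cdot\|_2$. A failure of (i) is therefore witnessed by a sequence in this ball which tends to zero in $2$-norm but not in operator norm, and Theorem \ref{thm:B} makes the sequence central. This replaces the second part of the original proof, together with the results quoted there. Coamenability is used once, through the inequality $|\epsilon(z)|\leq\|z\|$ for the counit. The coaction and the von Neumann algebras in the first part are not needed either. Besides basic functional analysis and Peter--Weyl theory, we rely only on Rieffel's total boundedness criterion.

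Several ingredients are borrowed, although we prove all of them. For a function $a$ on a compact group, $z$ is obtained by translating a maximum of $|a|$ to the identity and averaging over conjugacy classes. The same device is familiar from the study of sharp Nikolskii inequalities on spheres; see \cite{DGT} for that subject. The compactness argument is the one behind Ehrling's lemma \cite{Ehr}. That translations and $E$ do not increase $L_\ell$ is due to Austad and Kyed \cite[Lemma 4.5 and Proposition 4.4]{AK}, who also combine translations with the counit to estimate norms. For translations we follow their argument. For $E$ we read the estimate directly off formula \eqref{eq:E} below, which comes from the averaging technique of Brannan \cite{Bra} and Lemeux \cite[Theorem 1.4]{Lem} and is used in \cite{AK} to identify the range of $E$.

\subsubsection*{Notation}
Inner products are linear in the second variable. We write $\odot$, $\otimes$ and $\hat\otimes$ for algebraic, minimal $C^*$-algebraic and Hilbert space tensor products, respectively. We will use that a slice map $\id\otimes\varphi$ on a minimal tensor product has norm at most $\|\varphi\|$.

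\section{Preliminaries}

\subsection{Compact quantum metric spaces}
Let $\A$ be a dense unital $*$-subalgebra of a $C^*$-algebra $A$, and let $L\colon\A\to[0,\infty)$ be a $*$-invariant seminorm with $L(1)=0$. We call $(A,L)$ a \emph{compact quantum metric space} if \eqref{eq:MK}, with $a$ ranging over $\A$, metrizes the weak$^*$ topology on the states of $A$. Rieffel's criterion will be used in the following form.

\begin{theorem}[{\cite[Theorem 1.8]{Rie}, \cite[Proposition 1.3]{OR}}]\label{thm:Rieffel}
Fix a state $\mu$ on $A$. Then $(A,L)$ is a compact quantum metric space if and only if $\{a\in\A\mid \mu(a)=0,\ L(a)\leq1\}$ is totally bounded in norm.
\end{theorem}

\subsection{Quantum groups}
We collect the standard facts needed below, referring to \cite{Tim} for details. Throughout, $\GG$ is a compact quantum group of \emph{Kac type}, meaning that its Haar state $h$ is a trace. As in \cite{AK}, $C(\GG)$ is the reduced $C^*$-algebra, acting on the GNS space $L^2(\GG)$ of $h$. The state $h$ is faithful on $C(\GG)$, and we regard $C(\GG)$ as a subspace of $L^2(\GG)$, with $\inn{x,y}=h(x^*y)$. The comultiplication $\Delta$ is a unital $*$-homomorphism satisfying $(h\otimes\id)\Delta(a)=h(a)1$, and $\Delta^{\op}$ denotes $\Delta$ followed by the flip.

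For each $\alpha\in\Irred(\GG)$ we fix a unitary representative $u^\alpha=(u^\alpha_{ij})$ of size $d_\alpha$, the trivial class $e$ being represented by $1$. The entries $u^\alpha_{ij}$ form a basis of a dense $*$-subalgebra $\Pol(\GG)\subseteq C(\GG)$, and
\begin{equation}\label{eq:PW}
\Delta(u^\alpha_{ij})=\sum_k u^\alpha_{ik}\otimes u^\alpha_{kj},\qquad
\inn{u^\beta_{pq},u^\alpha_{ij}}=d_\alpha^{-1}\delta_{\alpha\beta}\delta_{ip}\delta_{jq}.
\end{equation}
Hence $\Pol(\GG)$ is the orthogonal direct sum of the \emph{row spaces}
\[
R^\alpha_i:=\operatorname{span}\{u^\alpha_{i1},\dots,u^\alpha_{id_\alpha}\},
\]
and the displayed basis of $R^\alpha_i$ is orthonormal up to a common factor. The \emph{counit} is the functional $\epsilon(u^\alpha_{ij})=\delta_{ij}$, and it satisfies $(\epsilon\otimes\id)\Delta=\id$ on $\Pol(\GG)$. One calls $\GG$ \emph{coamenable} if $\epsilon$ extends to a character of $C(\GG)$, in which case $|\epsilon(a)|\leq\|a\|$.

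The \emph{central functions} are the elements of
\[
C_z(\GG):=\{a\in C(\GG)\mid\Delta^{\op}(a)=\Delta(a)\}.
\]
The $*$-subalgebra $\Pol_z(\GG):=\Pol(\GG)\cap C_z(\GG)$ is dense in $C_z(\GG)$; see \cite[Theorem 1.4]{Lem} or Remark \ref{rem:density}. By \eqref{eq:PW}, the characters $\chi_\alpha:=\sum_i u^\alpha_{ii}$ are central and orthonormal, and orthogonal projection onto their span is the map
\[
E\colon\Pol(\GG)\to\Pol_z(\GG),\qquad E(u^\alpha_{ij})=\delta_{ij}d_\alpha^{-1}\chi_\alpha.
\]
Evaluating on the basis shows that $\epsilon\circ E=\epsilon$ and $h\circ E=h$.

\section{The Dirac operator of a length function}

In this section we define $L_\ell$ and establish the two properties of it that will be needed.

\begin{dfn}
A \emph{proper length function} is a map $\ell\colon\Irred(\GG)\to[0,\infty)$ which vanishes precisely at $e$, has finite sublevel sets, and satisfies $\ell(\bar\alpha)=\ell(\alpha)$ as well as $\ell(\gamma)\leq\ell(\alpha)+\ell(\beta)$ whenever $\gamma$ occurs in the tensor product of $\alpha$ and $\beta$.
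\end{dfn}

Fix such an $\ell$, and define a symmetric operator $D=D_\ell$ on $\Pol(\GG)\subseteq L^2(\GG)$ by $Du^\alpha_{ij}:=\ell(\alpha)u^\alpha_{ij}$. All computations with $D$ will take place on $\Pol(\GG)$ or on $\Pol(\GG)\odot\Pol(\GG)$. For $a\in\Pol(\GG)$, the commutator $[D,a]$ has a bounded extension $\partial(a)$, and we put
\[
L_\ell(a):=\|\partial(a)\|.
\]
This seminorm is $*$-invariant and vanishes at $1$. As in \cite{AK}, statement (i) of Theorem \ref{thm:A} refers to $L_\ell$ on $\Pol(\GG)$, and statement (ii) to its restriction to $\Pol_z(\GG)$.

\begin{remark}\label{rem:bounded}
The usual proof that $[D,a]$ is bounded \cite[Lemma 1.1]{OR} also covers real-valued $\ell$. Indeed, let $P_n$ project onto the span of the coefficients with length in $[n,n+1)$, so that $N:=\sum_n nP_n$ differs from $D$ by a bounded operator. If $a=u^\alpha_{ij}$ and $r\geq\ell(\alpha)$ is an integer, the axioms give $P_maP_n=0$ for $|m-n|>r$. Thus $[N,a]=\sum_{|s|\leq r}s\sum_nP_{n+s}aP_n$, and each inner sum has norm at most $\|a\|$.
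\end{remark}

\begin{lemma}\label{lem:L2}
The set $B:=\{a\in\Pol(\GG)\mid h(a)=0,\ L_\ell(a)\leq1\}$ is totally bounded for $\|\cdot\|_2$.
\end{lemma}

\begin{proof}
By properness, the diagonal operator $K$ on $L^2(\GG)$ given by $K1=0$ and $Ku^\alpha_{ij}=\ell(\alpha)^{-1}u^\alpha_{ij}$ for $\alpha\neq e$ is compact. For $a\in B$ we have $a=KDa$ since $h(a)=0$, and $\|Da\|_2=\|\partial(a)1\|_2\leq1$ since $D1=0$.
\end{proof}

The second property is taken from the proof of \cite[Lemma 4.5]{AK}.

\begin{lemma}\label{lem:V}
For $a\in\Pol(\GG)$, the operator $[D\otimes1,\Delta(a)]=(\partial\otimes\id)\Delta(a)$ has norm $L_\ell(a)$.
\end{lemma}

\begin{proof}
Define $V$ on $\Pol(\GG)\odot\Pol(\GG)$ by $V(x\otimes y):=\Delta(x)(1\otimes y)$. By \eqref{eq:PW}, it acts on each summand $R^\alpha_i\odot\Pol(\GG)\cong\Pol(\GG)^{d_\alpha}$ as the unitary matrix $u^\alpha$. Hence $V$ is an isometric bijection commuting with $D\otimes1$. Since $\Delta(a)V=V(a\otimes1)$, we get $[D\otimes1,\Delta(a)]=V([D,a]\otimes1)V^{-1}$.
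\end{proof}

\section{Central symmetrisation}

We now deduce from Lemma \ref{lem:V} that neither translating nor averaging increases $L_\ell$, and then prove the two theorems. The \emph{translate} of $a\in\Pol(\GG)$ by a functional $\varphi\in C(\GG)^*$ is
\[
a_\varphi:=(\id\otimes\varphi)\Delta(a)\in\Pol(\GG).
\]
Note that $\epsilon(a_\varphi)=\varphi(a)$ and $h(a_\varphi)=\varphi(1)h(a)$.

\begin{lemma}\label{lem:translate}
If $\|\varphi\|\leq1$, then $L_\ell(a_\varphi)\leq L_\ell(a)$ and $\|a_\varphi\|_2\leq\|a\|_2$ for all $a\in\Pol(\GG)$.
\end{lemma}

\begin{proof}
Since $\partial(a_\varphi)=(\id\otimes\varphi)\big((\partial\otimes\id)\Delta(a)\big)$, the first inequality follows from Lemma \ref{lem:V}. The second holds because $a\mapsto a_\varphi$ acts on each row space $R^\alpha_i$ by the scalar matrix $(\varphi(u^\alpha_{kj}))_{k,j}$, which is a slice of a unitary and hence a contraction.
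\end{proof}

\begin{lemma}\label{lem:average}
For all $a\in\Pol(\GG)$ we have $L_\ell(E(a))\leq L_\ell(a)$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:E}
\inn{x,E(a)y}=\inn{\Delta^{\op}(x),\Delta(a)\Delta^{\op}(y)}\qquad(x,y\in\Pol(\GG)).
\end{equation}
As $h$ and $h\otimes h$ are traces, neither side changes when $(x,y)$ is replaced by $(xy^*,1)$. We may therefore take $y=1$, and then $x=u^\beta_{pq}$ and $a=u^\alpha_{ij}$. In this case \eqref{eq:PW} gives
\[
\inn{\Delta^{\op}(x),\Delta(a)}
=\sum_{k,l}\inn{u^\beta_{lq},u^\alpha_{ik}}\inn{u^\beta_{pl},u^\alpha_{kj}}
=d_\alpha^{-2}\delta_{\alpha\beta}\delta_{ij}\delta_{pq}
=\inn{x,E(a)},
\]
proving the claim. By \eqref{eq:PW} we also have $\Delta^{\op}(Dx)=(D\otimes1)\Delta^{\op}(x)$. Applying \eqref{eq:E} to the pairs $(Dx,y)$ and $(x,Dy)$ and subtracting, we obtain
\[
\inn{x,[D,E(a)]y}=\inn{\Delta^{\op}(x),[D\otimes1,\Delta(a)]\Delta^{\op}(y)}.
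\]
The case $a=1$ of \eqref{eq:E} says that $\Delta^{\op}$ preserves $2$-norms, so by Lemma \ref{lem:V} the right hand side has modulus at most $L_\ell(a)\|x\|_2\|y\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By the Hahn--Banach theorem, there is a $\varphi\in C(\GG)^*$ with $\|\varphi\|\leq1$ and $\varphi(a)=\|a\|$. Put $z:=E(a_\varphi)\in\Pol_z(\GG)$. Coamenability gives
\[
\|z\|\geq|\epsilon(z)|=|\epsilon(a_\varphi)|=|\varphi(a)|=\|a\|.
\]
By Lemmas \ref{lem:average} and \ref{lem:translate} we have $L_\ell(z)\leq L_\ell(a_\varphi)\leq L_\ell(a)$. Likewise $\|z\|_2\leq\|a_\varphi\|_2\leq\|a\|_2$, since $E$ is an orthogonal projection. Lastly, $|h(z)|=|\varphi(1)h(a)|\leq|h(a)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $B$ be as in Lemma \ref{lem:L2} and put $B_z:=B\cap\Pol_z(\GG)$. By Theorem \ref{thm:Rieffel}, (i) and (ii) say that $B$ and $B_z$, respectively, are totally bounded in operator norm. Thus (i) implies (ii).

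Suppose that (ii) holds and (i) fails. Then there are $\varepsilon>0$ and a sequence $(a_n)$ in $B$ with $\|a_n-a_m\|\geq2\varepsilon$ whenever $n\neq m$. By Lemma \ref{lem:L2}, we may pass to a subsequence and assume that $(a_n)$ is Cauchy for $\|\cdot\|_2$. Applying Theorem \ref{thm:B} to $\frac12(a_{n+1}-a_n)\in B$, we obtain $z_n\in B_z$ with
\[
\|z_n\|\geq\varepsilon\qquad\text{and}\qquad\|z_n\|_2\longrightarrow0.
\]
By (ii), a subsequence of $(z_n)$ converges in operator norm to some $z\in C(\GG)$. Then $\|z\|\geq\varepsilon$ while $h(z^*z)=0$, contradicting the faithfulness of $h$.
\end{proof}

\begin{remark}\label{rem:density}
For completeness, we recall how Lemeux's density theorem follows from \eqref{eq:E}. Let $U\colon L^2(\GG)\to L^2(\GG)\hat\otimes L^2(\GG)$ be the isometry extending $\Delta^{\op}$. By \eqref{eq:E}, the contraction $a\mapsto U^*\Delta(a)U$ from $C(\GG)$ to $\BB(L^2(\GG))$ extends $E$. It fixes every $a\in C_z(\GG)$, because $\Delta^{\op}(a)U=Ua$. So if $a_n\in\Pol(\GG)$ converge to $a\in C_z(\GG)$, then so do the elements $E(a_n)\in\Pol_z(\GG)$.
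\end{remark}

\begin{remark}
The same proof yields the extension of Theorem \ref{thm:A} to the seminorms $\|\partial^k(a)\|$, $k\geq1$, due to Peng and Wang \cite[Theorem 3.11]{PW}. The $k$-fold commutator $\partial^k(a)$ is bounded by the argument in Remark \ref{rem:bounded}, as $N$ commutes with $D$. In Lemma \ref{lem:L2} one uses $\partial^k(a)1=D^ka$ and replaces $K$ by $K^k$, and the commutator identities in Lemmas \ref{lem:V}, \ref{lem:translate} and \ref{lem:average} hold for $k$-fold commutators by iteration.
\end{remark}

\end{document}
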